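\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rb}{\bar\rho}
\newcommand{\rmx}{\rho_{\max}}
\newcommand{\Ec}{\mathcal E}

\begin{document}

\title{Universality in small and large collision systems\\ for arbitrary transverse geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strangeness saturation, mean transverse momentum and elliptic flow in $pp$, $pA$ and $AA$ collisions have been found to scale with the multiplicity $N$ per unit transverse area, with the area chosen separately for different observables. We derive the scaling variables from the boost-invariant Boltzmann equation with binary collisions, for an arbitrary transverse profile $\rho$. We work at leading order in the opacity and to all orders in its product with the logarithm $L$ of size over formation time. A single area, $A_2=N^2/\int\rho^2$, enters all three observables, and the participant eccentricity is replaced by the anisotropy of the power spectrum of $\rho$. For massless partons with constant isotropic cross sections we obtain two optimal bounds, valid in this limit for every geometry: $\gamma_s\le\tanh({\rm artanh}\,\gamma_0+\sigma_sLN/A_2)$ and $|v_2|\le(3\ln2-7/4)\,\sigma N/A_2$.
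\end{abstract}

\section{Introduction}

High multiplicity $pp$ and $pA$ events display two effects first seen with heavy nuclei: an enhanced yield of multi-strange hadrons~\cite{alice} and long-range azimuthal correlations~\cite{ridge}.

Castorina, Iorio, Lanteri, Satz and Spousta~\cite{cilss} observed that the strangeness factor $\gamma_s$, the soft mean $p_t$ and $v_2/\epsilon_{part}$ follow common curves when plotted against $s_0\tau_0\propto(dN/dy)/{\rm area}$. Their analysis is empirical. It uses the overlap area $A_T$ for the first two observables and a different area $S$, associated with $\epsilon_{part}$, for the third. The choice still matters: a recent comparison of $OO$ with $pPb$ data favors density scaling, but its outcome depends on the assumed sub-nucleonic geometry~\cite{oo}.

Kinetic theory gives $v_2\propto\epsilon N/S$ for a dilute, weakly deformed Gaussian source~\cite{hl,vp}. Later analytic studies, at first order in the opacity, mostly use Gaussians with harmonic deformations~\cite{bg,kww,kmt,asw,bach}. Realistic profiles are treated numerically~\cite{tag}. Two works are closest to ours. Bachmann et al.~\cite{bach} showed that the loss term gives no odd harmonics at first order if the spectrum is independent of position. Soloveva~\cite{sol} separated rates from geometry at first order in a two-dimensional relaxation model, and wrote its loss term as an integral over the power spectrum of the profile (eq.~(S11) there).

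In this paper we treat the complete binary collision term, with any masses and any bounded cross sections, and we make no expansion in the geometry. We also sum all powers of the opacity that come with the logarithm $L$. This determines the area and the eccentricity, and it leads to the two bounds above. To our knowledge the four results stated below are new.

Section~\ref{sec2} deals with strangeness and mean transverse momentum, and section~\ref{sec3} with flow. Section~\ref{sec4} discusses the matching of different systems, $e^+e^-$ annihilation and the limits of validity.

\section{\label{sec2}Universality in strangeness saturation and in the soft spectrum}

Let $\rho(x)\ge0$ be the initial number of partons per unit rapidity and transverse area. It can be any Lipschitz function whose support has a finite diameter $D$. We define
\begin{equation}
N=\int d^2x\,\rho,\qquad
\langle\,\cdot\,\rangle_\rho=\frac1N\int d^2x\,\rho\,(\cdot),\qquad
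\rb=\langle\rho\rangle_\rho=\frac N{A_2},\qquad
A_2=\frac{N^2}{\int d^2x\,\rho^2}.
\end{equation}
The same area functional is familiar from double parton scattering.

Let $g(\tau,x,p)$ be the distribution per unit space-time rapidity. The label $p$ includes the species and the comoving longitudinal momentum $p_z$, and $\int_p$ includes the sum over species. In Bjorken flow~\cite{bj},
\begin{equation}
\tau\partial_\tau g+\tau\,v_\perp\!\cdot\!\nabla g-\partial_{p_z}(p_zg)=Q(g,g).
\label{boltz}
\end{equation}
The classical $2\to2$ collision term is defined by
\begin{equation}
\int_p\psi\,Q(g,g')=\frac12\int_{p_1}\!\int_{p_2}g(p_1)g'(p_2)\,W_\psi,\qquad
W_\psi=v_M\!\int d\sigma\,(\psi_1'+\psi_2'-\psi_1-\psi_2),
\end{equation}
where $v_M\le|v_1-v_2|\le2$ is the M\o ller velocity. Collisions may change the species. We assume that all total cross sections are at most $\sigma$. We also assume that $v_M\,d\sigma$ is rotation invariant, depends continuously on incoming momenta with $p_t\neq0$, and gives no weight to outgoing $p_t=0$.

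At the formation time, $g(\tau_0)=\rho(x)F^0_{\rho(x)}(p)$. Here $F^0_u$ is a normalized, azimuthally symmetric spectrum with $p_z=0$ and $p_t>0$. It may depend on the local density $u$, with two bounded derivatives in the norm $\|f\|=\int_p|f|$. Collisions stop at a time $\tau_f$, and we study
\begin{equation}
O[\psi]=\frac1N\int d^2x\int_p\psi\,g(\tau_f),
\end{equation}
where $\psi$ is a continuous function of the species and of $p_\perp\ne0$, with $|\psi|\le1$. Such a $\psi$ is unchanged by free streaming.

The density falls as $1/\tau$, so each e-fold of time before $\tau\sim D$ contributes the same opacity, of order $\sigma\rho$. We therefore scale all cross sections together and take the \emph{dilute limit}
\begin{equation}
\sigma\to0,\qquad\tau_0\to0,\qquad\sigma L\to\lambda\ge0,\qquad L=\ln(D/\tau_0).
\label{limit}
\end{equation}
The number of collisions per parton, of order $\lambda\rho$, is arbitrary.

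\medskip\noindent{\bf Result 1.} {\it Let $\Pi$ be the operation that sets $p_z$ to zero, and let $F(\zeta,u)$ solve
\begin{equation}
\partial_\zeta F=\frac u\sigma\,\Pi\,Q(F,F),\qquad F(0,u)=F^0_u .
\label{local}
\end{equation}
Then, in the limit (\ref{limit}) at fixed $\tau_f$,}
\begin{equation}
O[\psi]\to\langle\Phi(\rho)\rangle_\rho,\qquad\Phi(u)=\int_p\psi\,F(\lambda,u).
\label{res1}
\end{equation}

We give the consequences first and the derivation at the end of the section.

\paragraph{The area.}
Expand $\Phi$ about $\rb$. The linear term averages to zero, so
\begin{equation}
\big|\langle\Phi(\rho)\rangle_\rho-\Phi(N/A_2)\big|\le\tfrac12\max|\Phi''|\;\langle(\rho-\rb)^2\rangle_\rho .
\label{var}
\end{equation}
No other area has this property. At low density $O=\Phi(0)+\Phi'(0)N/A_2+\dots$. Suppose that $\Phi'(0)\ne0$, and that $O$ is a common function of $N/A$ for different shapes, even if only to first order in $N$. Comparing slopes shows that $A/A_2$ is the same for all those shapes.

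At fixed $\lambda$, scaling with $N/A_2$ is exact among profiles that have the same distribution of $\rho/\rb$. This includes all profiles related by a linear map of the plane and a change of normalization.

The mean $p_t$ in a smooth window is a ratio of two observables of the type (\ref{res1}), so it is controlled by the same area. Its slope depends on $F^0_u$, which is an input here.

\paragraph{Strangeness.}
Consider massless light and strange partons, with constant cross sections $\sigma_+$ for $ll\to ss$ and $\sigma_-$ for $ss\to ll$, and any elastic ones. Let $\xi$ be the strange fraction. Since $v_M=1-\cos\theta$ averages to one for all azimuthally symmetric spectra, eq.~(\ref{local}) closes:
\begin{equation}
\partial_\zeta\xi=\frac u\sigma\left[\sigma_+(1-\xi)^2-\sigma_-\xi^2\right].
\end{equation}
Put $r_0=\sqrt{\sigma_+/\sigma_-}$ and $\sigma_s=\sqrt{\sigma_+\sigma_-}$. The strange to light ratio in units of its equilibrium value is $\gamma=\xi/[r_0(1-\xi)]$. It obeys $\partial_\zeta\gamma=u(\sigma_s/\sigma)(1-\gamma^2)$. For a uniform initial value $0\le\gamma_0<1$ this gives the familiar hyperbolic tangent~\cite{kmr},
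\begin{equation}
\gamma(u)=\tanh({\rm artanh}\,\gamma_0+\sigma_sLu).
\end{equation}
The function $\xi(u)=r_0\gamma/(1+r_0\gamma)$ is concave. The chord inequality and Jensen's inequality therefore bound the global fraction $X=\langle\xi(\rho)\rangle_\rho$:
\begin{equation}
\xi(0)+\frac{\rb}{\rmx}\,[\xi(\rmx)-\xi(0)]\le X\le\xi(\rb).
\end{equation}
For the global factor $\gamma_s=X/[r_0(1-X)]$ it follows that
\begin{equation}
\gamma_s\le\tanh\!\Big({\rm artanh}\,\gamma_0+\sigma_sL\,\frac N{A_2}\Big).
\label{gs}
\end{equation}
Both bounds are optimal. The upper one is approached by flat profiles of any outline, and the lower one by a flat core in a very dilute corona. At fixed shape $\gamma_s$ increases with $LN/A_2$ and tends to one.

\paragraph{Derivation of Result 1.}
We use the norms $\|g\|_\nu=\int_p\|g(\cdot,p)\|_{L^\nu(d^2x)}$, which allow $g$ to be a measure in $p$. Free streaming, denoted by $U$, translates each momentum slice in $x$ and rescales $p_z$, so it preserves these norms. The gain and loss terms each contribute at most $2\sigma$ to the norm of $Q$. The inequalities of Minkowski and H\"older then give
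\begin{equation}
\|Q(g,g')\|_\nu\le4\sigma\|g\|_{\nu_1}\|g'\|_{\nu_2},\qquad1/\nu=1/\nu_1+1/\nu_2 .
\label{Q}
\end{equation}
Hence iteration gives a unique solution of (\ref{boltz}) for as long as $\|g\|_\infty$ is bounded. Below, $c$ and $c'$ are constants independent of $\sigma$ and $\tau_0$.

\emph{Step 1: evolution without transverse gradients.} As in Ref.~\cite{asw}, we first let each point evolve separately. With $t=\ln(\tau/\tau_0)$, let the probability distribution $f(t,u)$ solve
\[
\partial_tf-\partial_{p_z}(p_zf)=uQ(f,f),\qquad f(0,u)=F_u^0 .
\]
Its derivatives with respect to $u$ satisfy
\[
\partial_t\|f_u\|\le4\sigma+8\sigma u\|f_u\|,\qquad
\partial_t\|f_{uu}\|\le16\sigma\|f_u\|+8\sigma u\,(\|f_u\|^2+\|f_{uu}\|).
\]
Since $\sigma t$ is bounded, Gr\"onwall's inequality bounds both norms uniformly. We have $\int_p\sup_u|f_u|\le\|f_u\|_{u=0}+\int_0^{\rmx}du\,\|f_{uu}\|$, and similarly for $f$. Therefore $H=\rho(x)f(t,\rho(x))$ obeys
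\begin{equation}
\|H\|_\infty\le c,\qquad\|\nabla H\|_\infty\le c .
\label{H}
\end{equation}
The same argument applies to (\ref{local}). It gives (\ref{H}) for $\rho F(\lambda,\rho)$ and shows that $\Phi''$ is bounded.

\emph{Step 2: comparison with the true solution.} The difference $\delta=g-H$ vanishes at $\tau_0$. It streams freely with the source $Q(2H+\delta,\delta)/\tau-v_\perp\!\cdot\!\nabla H$. While $\|\delta\|_\infty\le1$, eqs.~(\ref{Q}) and (\ref{H}) give $\partial_\tau\|\delta\|_\infty\le c+c'\sigma\|\delta\|_\infty/\tau$. For $c'\sigma\le1/2$,
\begin{equation}
\|\delta(\tau)\|_\infty\le c\int_{\tau_0}^\tau d\tau'\,(\tau/\tau')^{c'\sigma}\le2c\,\tau .
\label{early}
\end{equation}
This holds up to the fixed time $\tau_*=\min(1/2c,\tau_f)$. Afterwards $\tau\partial_\tau\|g\|_\infty\le4\sigma\|g\|_\infty^2$. Since $\sigma\ln(\tau_f/\tau_*)\to0$, the norm stays bounded until $\tau_f$. Consequently, for fixed $\tau_1<\tau_*$ and $\tau_1\le\tau\le\tau_f$,
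\begin{equation}
\|g(\tau)-UH(\tau_1)\|_\infty\le2c\,\tau_1+c'\sigma\ln(\tau_f/\tau_1).
\label{late}
\end{equation}
All supports lie in a fixed disc, so (\ref{early}) and (\ref{late}) also control $\|\cdot\|_1$.

\emph{Step 3: the limit of $f$.} Add fictitious collisions that change nothing, so that every parton collides at the rate $2\sigma u$ in $t$. Iterating the equation then gives the Wild--McKean representation~\cite{wild}, in which $f$ is the distribution at the root of a random binary tree. Going back in time, each line branches at the rate $2\sigma u$. The leaves are drawn from $F^0_u$, a collision is performed at each vertex, and $p_z$ is multiplied by $e^{-\Delta t}$ along each line.

In the variable $\zeta=\sigma t$ the branching rate is $2u$, and at $\tau_1$ the depth of the tree tends to $\lambda$. With probability one the tree is finite, and every line that starts at a collision has a length $\Delta\zeta>0$. The factors $e^{-\Delta\zeta/\sigma}$ on these lines tend to zero. By continuity of the collision law and dominated convergence, $f$ tends weakly to the root distribution of the same tree with $\Pi$ inserted after each vertex. This is the tree representation of (\ref{local}). Thus
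\begin{equation}
H(\tau_1)\to G\equiv\rho(x)\,F(\lambda,\rho(x))\quad\text{weakly}.
\label{weak}
\end{equation}

Finally, $\psi$ is invariant under $U$. By (\ref{late}) and (\ref{weak}), every limit point of $O[\psi]$ lies within $O(\tau_1)$ of $\langle\Phi(\rho)\rangle_\rho$. Since $\tau_1$ is arbitrary, (\ref{res1}) follows. $\square$

\section{\label{sec3}Elliptic flow and spectral eccentricity}

Let $\alpha$ denote the species together with $p_t$. For $n\ge1$ define $v_n=O[\psi]$ with $\psi=\psi_0(\alpha)e^{in\varphi}$. The choice $\psi_0=1$ gives the usual complex flow coefficient, and other choices select a species or a $p_t$ range.

For two partons with $p_z=0$, let $w=v_1-v_2$, with azimuth $\varphi_w$. The product $W_\psi e^{-in\varphi_w}$ is invariant under a common rotation. Averaging it over the opening angle $\theta$, we define
\begin{equation}
b_n(\alpha,\alpha')=\langle W_\psi e^{-in\varphi_w}\rangle_\theta,\qquad
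\kappa_n[F]=\frac{i^n}{2n}\int d\alpha\,d\alpha'\,F(\alpha)F(\alpha')\,b_n(\alpha,\alpha').
\end{equation}
These coefficients contain no information on the geometry. With $\hat\rho(k)=\int d^2x\,e^{-ik\cdot x}\rho$, the geometry enters through the \emph{spectral eccentricity}
\begin{equation}
\Ec_n=\frac{\int d^2k\,|\hat\rho(k)|^2e^{in\varphi_k}}{\int d^2k\,|\hat\rho(k)|^2},\qquad|\Ec_n|\le1 .
\end{equation}
Let $C(r)=\int d^2x\,\rho(x)\rho(x+r)$, and let $\ell$ be any length such that $C(0)-C(r)\le C(0)|r|/\ell$ for all $r$.

\medskip\noindent{\bf Result 2.} {\it Suppose that $F^0$ is independent of the density and that $Z(x)=4\sigma\rho(x)\ln(\tau_f/\tau_0)<1$ everywhere. Then, without taking any limit,}
\begin{equation}
\Big|v_n-\kappa_n[F^0]\,\Ec_n\frac N{A_2}\Big|\le
\sigma\rb\left[\frac{8\tau_0}\ell\Big(1+\ln\big(1+\frac\ell{2\tau_0}\big)\Big)+\frac{2D}{\tau_f-\tau_0}\right]
+\Big\langle\frac{Z^2}{1-Z}\Big\rangle_\rho .
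\label{res2}
\end{equation}

Thus at first order it is $v_n/\Ec_n$ that scales, with the area found in section~\ref{sec2}, and its dependence on $p_t$ and species is the same for all shapes. Since $|\hat\rho|^2$ is even, all odd $\Ec_n$ vanish. This extends the selection rule of Ref.~\cite{bach} to the gain term.

\medskip\noindent{\bf Result 3.} {\it For any $F^0_u$ and any $\lambda$, let $\rho_\alpha(x)$ be the density of partons of type $\alpha$ in the distribution $G$ of eq.~(\ref{weak}). In the limit (\ref{limit}), followed by $\tau_f\to\infty$, the ratio $v_n/\sigma$ tends to $V_n/\sigma$, where}
\begin{equation}
V_n=\frac{i^n}{2nN}\int d\alpha\,d\alpha'\,b_n(\alpha,\alpha')\int\frac{d^2k}{(2\pi)^2}\,\hat\rho_\alpha^*(k)\hat\rho_{\alpha'}(k)\,e^{in\varphi_k}.
\label{res3}
\end{equation}

For $\lambda>0$ the early collisions make the spectrum depend on position, so odd harmonics are no longer forbidden.

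\medskip\noindent{\bf Result 4.} {\it Let the partons be massless, let every pair scatter isotropically in its rest frame with the constant total cross section $\sigma$, and take $\psi_0=1$. Then for every profile, every $F^0_u$ and every $\lambda$,
\begin{equation}
|V_2|\le\Big(3\ln2-\frac74\Big)\,\sigma\frac N{A_2}\simeq0.329\,\sigma\frac N{A_2}.
\label{res4}
\end{equation}
The constant cannot be lowered.}

\paragraph{Derivation of Result 2.}
Write $g=\sum_{j\ge0}g_j$, where $g_0$ streams freely and $g_j=\int(d\tau'/\tau')\,U\sum_{a+b=j-1}Q(g_a,g_b)$. We claim that for all $1\le\nu\le\infty$
\[
\|g_j\|_\nu\le(4\sigma t)^j\,\|\rho^{j+1}\|_{L^\nu}.
\]
This is clear for $j=0$. For the inductive step use (\ref{Q}) with $\nu_1=\nu(j+1)/(a+1)$ and $\nu_2=\nu(j+1)/(b+1)$. Each of the $j$ terms is at most $(4\sigma)^jt^{j-1}\|\rho^{j+1}\|_{L^\nu}$, and integration over $t$ proves the claim. The sum over $j\ge2$ at $\nu=1$ gives the last term of (\ref{res2}).

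The term $g_0$ carries no flow. We evaluate the contribution of $g_1$ for general initial densities $\rho_\alpha(x)$, since this will be needed again. Put $T=\tau-\tau_0$ and $C_{\alpha\alpha'}(r)=\int d^2x\,\rho_\alpha(x)\rho_{\alpha'}(x+r)$. The overlap of two freely streaming components is
\[
\int d^2x\,\rho_\alpha(x-v_1T)\,\rho_{\alpha'}(x-v_2T)=C_{\alpha\alpha'}(wT).
\]
The average over a common rotation of the two momenta selects the harmonic
\begin{equation}
c_n(r)=\int\frac{d\varphi_r}{2\pi}\,e^{in\varphi_r}C_{\alpha\alpha'}
=i^n\int\frac{d^2k}{(2\pi)^2}\,\hat\rho^*_\alpha\hat\rho_{\alpha'}\,e^{in\varphi_k}J_n(kr).
\label{cn}
\end{equation}
Therefore
\begin{equation}
v_n^{(1)}=\frac1{2N}\int d\alpha\,d\alpha'\,
\Big\langle W_\psi e^{-in\varphi_w}\int_0^{\tau_f-\tau_0}\frac{dT}{T+\tau_0}\,c_n(|w|T)\Big\rangle_\theta .
\label{one}
\end{equation}
For $\tau_0=0$ and $\tau_f=\infty$ the time measure is scale invariant, so $|w|$ drops out. This is why the geometry separates from the kinematics. The absolutely convergent integral $\int_0^\infty J_n(z)\,dz/z=1/n$ then turns (\ref{one}) into the right side of (\ref{res3}). For $\rho_\alpha=\rho F^0(\alpha)$, Parseval's identity reduces this to $\kappa_n\Ec_nN/A_2$.

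It remains to estimate the effect of the two endpoints. Per unit $F^0(\alpha)F^0(\alpha')$ we have $|c_n(r)|\le N\rb\,\min(1,r/\ell)$, and $c_n(r)=0$ for $r>D$. Also $|W_\psi|\le4\sigma|w|\le8\sigma$. Replacing $1/(T+\tau_0)$ by $1/T$ costs at most
\[
4\sigma\rb\int_0^\infty\frac{\tau_0\,dT}{T(T+\tau_0)}\min\Big(1,\frac{2T}\ell\Big)
\le\sigma\rb\,\frac{8\tau_0}\ell\Big(1+\ln\big(1+\frac\ell{2\tau_0}\big)\Big).
\]
At late times only pairs with $|w|<D/T$ contribute. Extending the integral to infinity therefore costs at most $2\sigma\rb\int_{\tau_f-\tau_0}^\infty D\,dT/T^2$. These are the remaining terms of (\ref{res2}). $\square$

The two endpoint estimates hold, with other constants, for any $\rho_\alpha$ of bounded support that satisfies (\ref{H}).

\paragraph{Derivation of Result 3.}
Equation (\ref{boltz}) gives exactly
\[
v_n=\frac1N\int_{\tau_0}^{\tau_f}\frac{d\tau}\tau\int d^2x\int_p\psi\,Q(g,g).
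\]
Split the time integral at $\tau_1$. Because $H$ is azimuthally symmetric in $p$, we have $\int_p\psi\,Q(H,H)=0$. By (\ref{early}), the times $\tau<\tau_1$ then contribute only $O(\sigma\tau_1)$, with no factor $L$.

For $\tau>\tau_1$, eq.~(\ref{late}) allows us to replace $g$ by $UH(\tau_1)$. The error in $v_n/\sigma$ is $O(\tau_1\ln(\tau_f/\tau_1))+O(\sigma\ln^2(\tau_f/\tau_1))$.

To pass to the limit in this bilinear expression, smear one factor in $x$ with a smooth kernel of width $\varepsilon$. By (\ref{H}) this changes $v_n/\sigma$ by $O(\varepsilon)$, uniformly in $\sigma$, and the same is true with $G$ in place of $H(\tau_1)$. The smeared expression is the integral of a bounded continuous function against $H(\tau_1)\otimes H(\tau_1)$, so (\ref{weak}) applies. Letting $\sigma\to0$ and then $\varepsilon\to0$, we obtain eq.~(\ref{one}) divided by $\sigma$, with initial state $G$ and with $\tau_1$ in place of $\tau_0$. The endpoint estimates now allow $\tau_1\to0$ and then $\tau_f\to\infty$. $\square$

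\paragraph{Derivation of Result 4.}
We first compute $b_2$. Place the incoming partons at azimuths $\pm\theta/2$, so that $e^{2i\varphi_w}=-1$. Put $z=e^{i\theta}$ and $q=p_{t2}/p_{t1}<1$. The case $q\ge1$ follows by symmetry and continuity. The pair moves with a transverse velocity $\beta$ at azimuth $\varphi_\beta$, and
\[
v_M=-\frac{(1-z)^2}{2z},\qquad
e^{2i\varphi_\beta}=\frac{z+q}{1+qz},\qquad
1-\beta^2=\frac{q\,|1-z|^2}{(1+q)^2}.
\]
Each outgoing parton has the distribution $(1-\beta^2)\,dy\,d\varphi/[4\pi(h-\beta\cos\varphi)^2]$, where $h=\cosh y$ and $\varphi$ is measured from $\varphi_\beta$. We use
\[
\int\frac{d\varphi}{2\pi}\frac{\cos2\varphi}{(h-\beta\cos\varphi)^2}
=\frac h{(h^2-\beta^2)^{3/2}}-\frac2{\beta^2}\Big[\frac h{\sqrt{h^2-\beta^2}}-1\Big].
\]
The integral over $y$ of the first term is $2/(1-\beta^2)$, and that of the bracket is $-\ln(1-\beta^2)$. The mean of $\cos2\varphi$ is therefore $m=1+(\beta^{-2}-1)\ln(1-\beta^2)$. Hence $b_2=-\sigma K(q)$, with
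\[
K(q)=\big\langle v_M\,(2m\,e^{2i\varphi_\beta}-z-z^{-1})\big\rangle_\theta
=2q+q^2+q\,\big\langle z^{-1}B(z)\ln(1-\beta^2)\big\rangle_\theta ,
\]
where $B(z)=(1-z)^4/(1+qz)^2=1+B_1z+\dots$ and $B_1=-4-2q$.

Write $\ln(1-\beta^2)=\ln[q/(1+q)^2]+\ln(1-z)+\ln(1-1/z)$ and extract the term of order $z^0$. The last average becomes
\[
B_1\ln\frac q{(1+q)^2}-1-\int_0^1\frac{dz}{z^2}\,(B-1-B_1z).
\]
By partial fractions, the integral equals $[1+(1+q)^3]/q^2-2(1-q)(1+q)^3q^{-3}\ln(1+q)$. Collecting terms gives $K(q)=I(q)+I(1/q)$, where
\begin{equation}
I(q)=2q(q+2)\ln\Big(1+\frac1q\Big)-2q-\frac{3q}{1+q}
=\int_0^1dy\,(4-y)\,\frac{qy}{(q+y)^2}.
\label{I}
\end{equation}

The key property is that $K$ is positive definite as a function of $\ln q$. Set $y=e^{-|s|}$ in (\ref{I}). This shows that $K$ is the convolution, in $\ln q$, of $4e^{-|s|}-e^{-2|s|}$ with $1/[4\cosh^2(s/2)]$. Multiplying the two Fourier transforms,
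\begin{equation}
K(q)=\int\frac{d\omega}{2\pi}\,M(\omega)\,q^{i\omega},\qquad
M(\omega)=\frac{\pi\omega}{\sinh\pi\omega}\Big[\frac8{1+\omega^2}-\frac4{4+\omega^2}\Big]>0 .
\end{equation}
Define $\rho_\omega(x)=\int d\alpha\,p_t^{i\omega}\rho_\alpha(x)$. Then (\ref{res3}) becomes
\begin{equation}
V_2=\frac\sigma{4N}\int\frac{d\omega}{2\pi}\,M(\omega)\int\frac{d^2k}{(2\pi)^2}\,|\hat\rho_\omega(k)|^2\,e^{2i\varphi_k}.
\end{equation}
Whatever the local spectrum is, $|\rho_\omega(x)|\le\rho(x)$. By Parseval's identity the inner integral has modulus at most $N\rb$. Hence $|V_2|\le\sigma K(1)\rb/4$, and $K(1)=12\ln2-7$.

For $\lambda=0$ and a single value of $p_t$ we have exactly $V_2=\sigma K(1)\Ec_2\rb/4$. Elongated ellipses have $\Ec_2\to1$, as shown next, so the constant is optimal. $\square$

\paragraph{Smooth profiles.}
Let $\rho$ be a function of $x_1^2/R_1^2+x_2^2/R_2^2$. Then the same is true of every $\rho_\alpha$. Put $k=k'(\cos\chi/R_1,\sin\chi/R_2)$. The product $\hat\rho_\alpha^*\hat\rho_{\alpha'}$ depends only on $k'$, while
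\[
e^{2i\varphi_k}=\frac{e^{2i\chi}+\Ec}{1+\Ec e^{2i\chi}},\qquad
\Ec=\frac{R_2-R_1}{R_2+R_1}=\frac{\epsilon_{part}}{1+\sqrt{1-\epsilon_{part}^2}} .
\]
By the mean value theorem for analytic functions, the average of $e^{2ij\varphi_k}$ over $\chi$ is $\Ec^j$. So $\Ec_{2j}=\Ec^j$, and for every $\lambda$
\begin{equation}
V_{2j}=\Ec^j\,\big\langle\rho\,\kappa_{2j}[F(\lambda,\rho)]\big\rangle_\rho .
\label{ell}
\end{equation}
At fixed $\lambda$ and radial shape, $V_2/\Ec$ is a function of $N/A_2$ alone, for any deformation. In this case $A_2\propto R_1R_2$ is proportional to the area defined by the second moments. We thus recover scaling of the type used in Ref.~\cite{cilss}, together with its exact nonlinear correction in $\epsilon_{part}$.

As a check, dropping the gain term gives $K=1$. For a weakly deformed Gaussian of widths $R_1,R_2$ we then find $v_2=\epsilon_{part}\,\sigma N/(32\pi R_1R_2)$. This is eq.~(9) of Ref.~\cite{hl} for massless particles, with $\langle v\sigma_{tr}\rangle$ replaced by $\sigma$.

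\paragraph{Lumpy profiles.}
Use the complex coordinate $\mathsf z=x_1+ix_2$. Integrating (\ref{cn}) with $dr/r$ gives the principal value formula
\begin{equation}
\Ec_2\frac N{A_2}=-\frac1{\pi N}\int d^2x\,d^2x'\,\frac{\rho(x)\rho(x')}{(\bar{\mathsf z}-\bar{\mathsf z}')^2}.
\end{equation}
The kernel is harmonic. For disjoint round spots with multiplicities $N_i$, the integral is therefore exactly $\sum_{i\ne j}N_iN_j/(\bar{\mathsf z}_i-\bar{\mathsf z}_j)^2$, whatever their widths. Pairs are weighted by the inverse square of their distance, whereas $\epsilon_{part}$ weights them by its square.

The difference can reverse the sign of the flow. Take four equal spots at the corners of a rectangle with sides $d_1<d_2$. The sum is a positive multiple of
\[
(d_2^2-d_1^2)\Big[\frac1{d_1^2d_2^2}-\frac1{(d_1^2+d_2^2)^2}\Big]>0 .
\]
So $\Ec_2<0$, while an ellipse with the same second moments has $\Ec_2>0$. No choice of area can therefore make the dilute response to $\epsilon_{part}$ universal.

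\section{\label{sec4}Comments and Conclusions}

Ref.~\cite{cilss} matches $pp$ to $PbPb$ events by equating $N/A_T$. Our results refine this rule. At first order, $v_2/\Ec_2$ agrees between two systems at equal $N/A_2$. The strangeness bound (\ref{gs}) agrees instead at equal $(N/A_2)\ln(D/\tau_0)$. For a common formation time, shape and density, the larger system is therefore closer to saturation. Both $A_2$ and $\Ec_n$ can be computed event by event from any model of the initial state.

The absence of flow in $e^+e^-$ annihilation at the $Z$ pole~\cite{badea} was attributed in Refs.~\cite{cilss,cls} to low parton density. For dilute, boost-invariant, isotropic rescattering, Result~4 makes this argument quantitative without a model of the shape or of the spectrum. A given $v_2$ requires $\sigma N/A_2\ge3.03\,|v_2|$. Low multiplicity is not by itself sufficient to exclude flow, since a narrow source has a small $A_2$. The bound concerns the one-particle distribution, and it does not restrict correlations due to jets or to the finite number of particles.

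These statements concern classical binary collisions with bounded cross sections that do not depend on the density. Result~2 has an explicit error at finite opacity. Results~1, 3 and~4 hold in the limit (\ref{limit}), and we have not established them for $\sigma\rb$ of order one, which is the regime of central nuclear collisions. In conformal kinetic theories the effective cross section varies with the local temperature, and the scaling variable is different~\cite{kww,asw,km}. Our $\gamma_s$ is partonic, so a comparison with the hadronic factor requires a model of hadronization. We have made no fit to data.

\end{document}
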